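\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\diff}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}

\title{Curvature and optimal rates of estimation\\ for determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fisher information of a determinantal point process (DPP) on $N$ items is known to be
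invertible exactly when the graph of its kernel is connected. We determine how large it is.
For kernels with spectrum away from $0$ and $1$, its smallest eigenvalue is
$e^{-\Theta(\Delta)}$, uniformly in $N$, where $\Delta$ is the diameter of the graph in an
explicit metric. The lower bound extends to a global bound on the Kullback--Leibler divergence.
It gives the maximum likelihood estimator (MLE) a finite-sample risk $e^{O(\Delta)}/\sqrt n$,
which is optimal up to the constant in the exponent. For kernels with $k\ge2$ blocks, we
improve the known rate $n^{-1/6}$ of the MLE to the exact rate $n^{-1/4}$, and we show that the
MLE attains the local minimax rate, which is $n^{-1/(2k)}$. The main tool is a dimension-free
inequality: the divergence between two DPPs controls the products of their kernel entries
along all cycles.
\end{abstract}

\section{Introduction}\label{sec:intro}

A determinantal point process (DPP) is a random set whose inclusion probabilities are the
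principal minors of a matrix, called its kernel. These processes originate in the physics of
fermions \cite{Mac75}. They are now a standard model of diverse subsets in machine learning
\cite{KulTas12}, where the kernel usually has to be estimated from independent observations.

The statistical study of the maximum likelihood estimator (MLE) of a general discrete DPP was
begun by Brunel, Moitra, Rigollet and Urschel \cite{BMRU17a,BMRU17b}. Their main theorem
identifies the null space of the Fisher information. It shows that the information is
invertible if and only if the kernel is irreducible, that is, its graph is connected. The MLE
is then asymptotically normal. For reducible kernels they obtain the rate $n^{-1/6}$. They also
give a tridiagonal example whose asymptotic variance is exponential in the number $N$ of items.
Their theorem gives no lower bound on the information beyond positivity, so it does not say
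which kernels suffer from this curse of dimensionality.

Later work has gone in several directions. Hu and Shi \cite{HuShi23} prove almost sure
consistency of the MLE and, for irreducible kernels, a Berry--Esseen bound. The likelihood has
more critical points than was first conjectured \cite{FSZ24}, and it is hard to maximize
\cite{GJWX22}. Urschel et al.\ \cite{UBMR17} analyze a method of moments under the assumption
that nonzero entries exceed a known threshold. Its sample complexity is governed by the lengths
of the cycles in a cycle basis. Gouri\'eroux and Lu \cite{GouLu25} give a closed-form estimator
for kernels that have a row without zeros; it estimates the zero entries at the rate $n^{-1/4}$.
Most recently, Baraud \cite{Bar26} estimates the \emph{distribution} of an arbitrary DPP at the
Hellinger rate $N\sqrt{\log n/n}$. To pass from the distribution to the kernel one needs a
quantitative form of identifiability. To our knowledge, none is available for general kernels.

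This paper provides one. We show that the Kullback--Leibler divergence between two DPPs
controls the products of kernel entries along cycles of every length, with constants that do
not depend on $N$ (Theorem~\ref{thm:cycle}). Our main result (Theorem~\ref{thm:main}) turns the
criterion of \cite{BMRU17a} into a two-sided estimate: the information about the entry $(i,j)$
is exponentially small in an explicit distance between $i$ and $j$, and no smaller. The lower
bound also holds globally (Theorem~\ref{thm:global}). This yields a finite-sample risk bound
for the MLE and a corresponding lower bound for all estimators (Theorem~\ref{thm:risk}). For
reducible kernels we find the exact pointwise rate of the MLE and the local minimax rate
(Theorems~\ref{thm:pointwise} and~\ref{thm:minimax}). The constants in the exponents of our
upper and lower bounds do not match, and we make no computational claim.

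Several ideas come from elsewhere. That cycle products determine a symmetric matrix up to
signs is classical \cite{EngSch80,RKT15}, and testing the sign of a weak cycle is the lower
bound construction of \cite{UBMR17}. Comparing a divergence with a hierarchy of invariants is
in the spirit of \cite{BNR20}. We also use stochastic localization \cite{Eld13}, in its
Gaussian channel form \cite{ElAMon21}, and Bochner's identity \cite{BGL14}. Fourth-root rates
under singular information \cite{RCBR00} and gaps between pointwise and minimax rates
\cite{HeiKah18} are known in other models.

Section~\ref{sec:prelim} recalls the model and introduces the distance.
Section~\ref{sec:geometry} studies the expected log-likelihood, and Section~\ref{sec:stat}
derives the rates of estimation. Technical lemmas are proved in the appendices.

\subsubsection*{Notation.}
Let $N\ge2$ and $[N]=\{1,\dots,N\}$. We write $\|A\|$ and $\|A\|_F$ for the operator and
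Frobenius norms, $A\circ B$ for the entrywise product, and $|\cdot|$ for the Euclidean norm of
a vector or an array. The submatrices of $A$ on $J\times J$ and $J\times J'$ are $A_J$ and
$A_{J,J'}$. The matrix $I_{\bar J}$ is diagonal, with ones outside $J$ and zeros on $J$. For
$i\ne j$, let $E^{ij}=e_ie_j^\top+e_je_i^\top$. The set of diagonal matrices with diagonal
entries $\pm1$ is $\cD$.

Let $\Theta$ be the set of symmetric $N\times N$ matrices with eigenvalues in $(0,1)$. For
$0<\zeta<1/2$, let $\Theta_\zeta$ consist of those with eigenvalues in $[\zeta,1-\zeta]$.
Unless stated otherwise, $c,C$ are positive numerical constants and $c_\zeta,C_\zeta$ depend
only on $\zeta$. Their values may change from line to line. Primes mark objects attached to a
second kernel and never denote derivatives.

\section{Determinantal point processes and their graphs}\label{sec:prelim}

The DPP with \emph{correlation kernel} $K\in\Theta$ is the random set $Z\subseteq[N]$ such that
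$\PP[J\subseteq Z]=\det K_J$ for all $J$. Its $L$-kernel is the positive definite matrix
$L=K(I-K)^{-1}$, and we have \cite{KulTas12}
\begin{equation}\label{eq:pmf}
p_J(K):=\PP[Z=J]=\frac{\det L_J}{\det(I+L)}=|\det(K-I_{\bar J})|.
\end{equation}
Let $X\in\{0,1\}^N$ be the indicator vector of $Z$, and let $G_J(K)=(K-I_{\bar J})^{-1}$. The
matrix $K-I_{\bar J}$ is the sum of $K-I/2$ and an element of $\cD/2$. Hence
\begin{equation}\label{eq:Gbound}
\|G_J(K)\|\le1/\zeta\qquad\text{for }K\in\Theta_\zeta .
\end{equation}
Two kernels define the same DPP if and only if they are conjugate by an element of $\cD$
\cite{RKT15}. We therefore use the loss
\[
\ell(K,K')=\min_{D\in\cD}\|K-DK'D\|_F .
\]

The graph of a symmetric matrix joins $i\neq j$ when the entry $(i,j)$ is nonzero. Its
connected components are the \emph{blocks} of the matrix, and they are the same for $K$ and
$L$. A kernel with one block is \emph{irreducible}.

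A \emph{walk} of length $m\ge0$ is any sequence $\pi=(i_0,\dots,i_m)$ in $[N]$. It is
\emph{closed} if $i_0=i_m$. For a symmetric matrix $A$, put
$A[\pi]=\prod_{t=1}^mA_{i_{t-1}i_t}$. Let $W=K\circ K$, so that $W_{ij}=-\mathrm{Cov}(X_i,X_j)$
for $i\ne j$. The matrix $W$ is positive semidefinite by Schur's product theorem, and its row
sums $(K^2)_{ii}$ are at most $1$. Moreover, $(W^m)_{ij}$ is the sum of $K[\pi]^2$ over the
walks of length $m$ from $i$ to $j$.

\begin{definition}
The \emph{determinantal distance} and the \emph{determinantal diameter} of $K\in\Theta$ are
\[
d(i,j)=\min_{m\ge0}\Big\{m+\log\frac1{(W^m)_{ij}}\Big\},\qquad
\Delta(K)=\max_{i,j\in[N]}d(i,j).
\]
\end{definition}

Since $(W^{m+m'})_{ik}\ge(W^m)_{ij}(W^{m'})_{jk}$, the function $d$ is a metric with values in
$[0,\infty]$. It is finite exactly on pairs that lie in the same block. If the nonzero
off-diagonal entries of $K$ have modulus at least $\alpha$, then $d$ lies between the graph
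distance and $1+2\log(1/\alpha)$ times the graph distance. Finally, $\Delta\ge1$ and
$\sum_{j\ne i}e^{-d(i,j)}\le\sum_{m\ge1}e^{-m}=1/(e-1)$, which together give
\begin{equation}\label{eq:NDelta}
N\le e^{\Delta(K)} .
\end{equation}

\section{Information geometry}\label{sec:geometry}

\subsection{Definitions}

Let $Z$ have correlation kernel $K$. The expected log-likelihood is
$\Psi(K')=\E\log p_Z(K')$, and $\KL(K,K')=\Psi(K)-\Psi(K')$ is the Kullback--Leibler divergence
between the two DPPs. The Fisher information is the quadratic form on symmetric matrices
\[
\cI_K(H)=-\diff^2\Psi(K)(H,H)=\E\big[\Tr(G_Z(K)H)^2\big].
\]
We write $\Phi$ for the expected log-likelihood as a function of the $L$-kernel, which is the
parametrization of \cite{BMRU17a}. The differential of $L\mapsto K$ is
$H\mapsto(I+L)^{-1}H(I+L)^{-1}$. Thus the two Hessians have comparable eigenvalues when
$\|L\|$ is bounded.

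For symmetric matrices $A,A'$ and $m\ge1$, define
\[
\Gamma_m(A,A')=\sum_{\gamma\text{ closed, of length }m}\big(A[\gamma]-A'[\gamma]\big)^2 .
\]
For instance, $\Gamma_1=\sum_i(A_{ii}-A'_{ii})^2$ and
$\Gamma_2=\sum_{i,j}(A_{ij}^2-A_{ij}'^2)^2$. These quantities do not change when $A$ or $A'$ is
conjugated by an element of $\cD$.

\subsection{A cycle inequality}

\begin{theorem}\label{thm:cycle}
There is a numerical constant $C$ such that, for all $N$, all $K,K'\in\Theta$ and all $m\ge1$,
\[
\Gamma_m(K,K')\le C^m\,\KL(K,K').
\]
\end{theorem}

A principal minor only reveals a signed sum over all the ways of covering a set by cycles,
whereas $\Gamma_m$ treats each cycle separately. To separate them, we observe the process
through a weak channel and study cycles with exactly one edge taken from the posterior kernel.
Expanding that edge lengthens the cycle by one, and the terms of the expansion turn out to be
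almost orthogonal.

\begin{proof}
Write $\kappa=\KL(K,K')$. The case $m\le3$ is Lemma~\ref{lem:short}.

\emph{Step 1: the channel.} Let $\lambda\le1/2$ be a positive number, to be fixed in Step 3.
Until then, the constants do not depend on $\lambda$. Given $X$, let $y_1,\dots,y_N$ be
independent, where $y_k$ has density $(1+y_kX_k)/(2\lambda)$ on $[-\lambda,\lambda]$. Put
$Y=\Diag(y)$. Under $K$, the density of $y$ is proportional to $f(y)=\det(I+YK)$. All
expectations below refer to this law. Let
\[
g=(K^{-1}+Y)^{-1},\qquad g'=(K'^{-1}+Y)^{-1}.
\]
These matrices are positive definite, with norm at most $2$. We have
\begin{equation}\label{eq:g}
g=K-KYg,\qquad \partial_kg_{ij}=-g_{ik}g_{kj},\qquad \partial_k\log f=g_{kk},
\end{equation}
and the first two identities also hold for $(g',K')$.

Given $y$, the set $Z$ is a DPP with $L$-kernel $(I+Y)^{1/2}L(I+Y)^{1/2}$, hence with
correlation kernel $(I+Y)^{1/2}g(I+Y)^{1/2}$. The same holds under $K'$, with $g'$ in place of
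$g$. By the chain rule, the expected divergence between the two posteriors is at most $\kappa$.
We apply Lemma~\ref{lem:short} to the posteriors and use $1+y_k\ge1/2$ to get
\begin{equation}\label{eq:post}
\E\,\Gamma_m(g,g')\le C\kappa,\qquad m=1,2,3 .
\end{equation}
For a walk $\pi$ from $i$ to $j$, define
\[
u_\pi=K[\pi]\,g_{ji}-K'[\pi]\,g'_{ji},\qquad
F_m=\sum_{\pi\text{ of length }m}\E\,u_\pi^2 .
\]
In particular, $F_0=\E\,\Gamma_1(g,g')\le C\kappa$.

\emph{Step 2: expanding the last edge.} Fix $m\ge0$ and a walk $\pi$ of length $m$ from $i$ to
$j$. Let $\pi k$ be its extension by the vertex $k$, and set
\[
\psi_k=u_{\pi k},\qquad r_k=(g_{kk}-g'_{kk})\,K'[\pi k]\,g'_{ki},\qquad
\tau_k=\frac{\lambda^2-y_k^2}{2},\qquad \xi_k=\tau_k\psi_k .
\]
Let $c_\pi=K[\pi]K_{ji}-K'[\pi]K'_{ji}$. By \eqref{eq:g},
\begin{equation}\label{eq:psi}
u_\pi=c_\pi-\sum_ky_k\psi_k,\qquad \partial_k\psi_k=-g_{kk}\psi_k-r_k .
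\end{equation}
Hence $\delta\xi:=-f^{-1}\sum_k\partial_k(f\xi_k)$ equals $\sum_ky_k\psi_k+\rho_\pi$, where
$\rho_\pi=\sum_k\tau_kr_k$. It follows that $u_\pi-\rho_\pi=c_\pi-\delta\xi$.

Note that $\rho_\pi=K'[\pi](K'Tg')_{ji}$, where $T$ is diagonal with entries
$\tau_k(g_{kk}-g'_{kk})$. The entries of the powers of $K'\circ K'$ are at most $1$. Summing
over the walks $\pi$ of length $m$, we obtain
\begin{equation}\label{eq:rho}
\sum_\pi\rho_\pi^2\le\|K'Tg'\|_F^2\le\Gamma_1(g,g'),\qquad
\sum_{\pi,k}r_k^2\le4\,\Gamma_1(g,g').
\end{equation}
By Lemma~\ref{lem:bochner}, $\E\,\delta\xi=0$. Since $\sum_\pi c_\pi^2=\Gamma_{m+1}(K,K')$,
\begin{equation}\label{eq:upper}
\Gamma_{m+1}(K,K')+\sum_\pi\E(\delta\xi)^2=\sum_\pi\E(u_\pi-\rho_\pi)^2\le2F_m+C\kappa .
\end{equation}

\emph{Step 3: almost orthogonality.} The Hessian of $-\log f$ is $g\circ g$, which is positive
semidefinite. Thus Lemma~\ref{lem:bochner} gives
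\begin{equation}\label{eq:bochner}
\E(\delta\xi)^2\ge\sum_k\E(\partial_k\xi_k)^2
-\lambda^4\sum_{k\ne l}\E\,|\partial_l\psi_k\,\partial_k\psi_l| .
\end{equation}
By \eqref{eq:psi}, $\partial_k\xi_k=-y_k\psi_k-\tau_k(g_{kk}\psi_k+r_k)$, so that
\[
(\partial_k\xi_k)^2\ge\tfrac12y_k^2\psi_k^2-C\lambda^4(\psi_k^2+r_k^2).
\]
The integral of $\partial_k(y_k\tau_k\psi_k^2f)$ over the cube is zero, which reads
\[
\tfrac12\,\E\big[(3y_k^2-\lambda^2)\psi_k^2\big]
=-\E\big[y_k\tau_k(g_{kk}\psi_k^2+2\psi_kr_k)\big].
\]
The right-hand side is at most $C\lambda^3\E(\psi_k^2+r_k^2)$ in absolute value. Since
$\sum_{\pi,k}\E\psi_k^2=F_{m+1}$, we deduce from \eqref{eq:post} and \eqref{eq:rho} that
\[
\sum_{\pi,k}\E(\partial_k\xi_k)^2\ge\Big(\frac{\lambda^2}6-C\lambda^3\Big)F_{m+1}-C\kappa .
\]
For the other terms of \eqref{eq:bochner}, Lemma~\ref{lem:cross} states that
\[
\sum_\pi\sum_{k\ne l}\E\,|\partial_l\psi_k\,\partial_k\psi_l|
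\le C\big(F_{m+1}+\kappa+\sqrt{\kappa F_2}\big).
\]
Now fix $\lambda$ to be a small enough numerical constant. Together with \eqref{eq:upper} and
\eqref{eq:bochner}, these bounds yield
\begin{equation}\label{eq:rec}
\Gamma_{m+1}(K,K')+F_{m+1}\le C\big(F_m+\kappa+\sqrt{\kappa F_2}\big),\qquad m\ge0 .
\end{equation}
The cases $m=0$ and $m=1$ give $F_2\le C(\kappa+\sqrt{\kappa F_2})$, hence $F_2\le C\kappa$.
The theorem now follows from \eqref{eq:rec} by induction on $m$.
\end{proof}

\subsection{Curvature at the global maxima}

We can now state the main result, with the convention $e^{-\infty}=0$.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] For every $K\in\Theta$ and every symmetric $H$,
\[
\cI_K(H)\ge c\sum_{i,j}e^{-Cd(i,j)}H_{ij}^2 .
\]
\item[(ii)] For every $K\in\Theta_\zeta$ and $i\ne j$, we have
$\cI_K(E^{ij})\le C_\zeta\,e^{-c_\zeta d(i,j)}$.
\end{itemize}
In particular, for all $N$ and all $K\in\Theta_\zeta$,
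\[
c\,e^{-C\Delta(K)}\le\min_{\|H\|_F=1}\cI_K(H)\le C_\zeta\,e^{-c_\zeta\Delta(K)} .
\]
\end{theorem}

\begin{proof}
Part (ii) is proved in Appendix~\ref{app:upper}. For (i), let $C_0\ge2$ be a constant for
which Theorem~\ref{thm:cycle} holds, and let $M=H\circ K$. Differentiating each product
$K[\gamma]$ in the direction $H$ and expanding the square gives
\[
\lim_{\varepsilon\to0}\frac{\Gamma_{m+1}(K,K+\varepsilon H)}{\varepsilon^2}
=(m+1)\Big(\sum_{i,j}H_{ij}^2(W^m)_{ij}+\sum_{a+b=m-1}\Tr(MW^aMW^b)\Big).
\]
Each trace equals $\|W^{a/2}MW^{b/2}\|_F^2$ and is nonnegative. Since
$\KL(K,K+\varepsilon H)/\varepsilon^2\to\cI_K(H)/2$, we get
\[
\sum_{i,j}H_{ij}^2(W^m)_{ij}\le\tfrac12\,C_0^{m+1}\,\cI_K(H),\qquad m\ge0 .
\]
Let $C=\log(2C_0)\ge1$. If $m$ attains the minimum in the definition of $d(i,j)$, then
$e^{-Cd(i,j)}\le(2C_0)^{-m}(W^m)_{ij}$. Multiplying the last display by $(2C_0)^{-m}$ and
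summing over $m$ proves (i).
\end{proof}

By Theorem~\ref{thm:main}, the null space of $\cI_K$ consists of the matrices that vanish on
all pairs at finite distance. The differential of $L\mapsto K$ preserves this space, so we
recover \cite[Theorem~3]{BMRU17a}. The new content is the size of the information. On
$\Theta_\zeta$, its smallest eigenvalue is at least an inverse polynomial in $N$ if and only if
$\Delta(K)=O(\log N)$.

The lower bound on the curvature is not merely local.

\begin{theorem}\label{thm:global}
For all $K,K'\in\Theta$,
\[
\KL(K,K')\ge c\,e^{-C\Delta(K)}\,\ell(K,K')^2 .
\]
\end{theorem}

\begin{proof}
We may assume that $\Delta=\Delta(K)$ is finite. For each $i$, let $m_i\le\Delta$ attain the
minimum in the definition of $d(1,i)$. Let $v_i=(K[\pi])_\pi$ and $v_i'=(K'[\pi])_\pi$, where
$\pi$ ranges over the walks of length $m_i$ from $1$ to $i$. Then $e^{-\Delta/2}\le|v_i|\le1$
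and $|v_i'|\le1$.

Put $\eta^2=C_0^{2\Delta+1}\KL(K,K')$, with $C_0$ as above. Two walks from $1$ to $i$ form a
closed walk. So do a walk from $1$ to $i$, the step $(i,j)$, and a walk from $j$ to $1$. Hence
Theorem~\ref{thm:cycle} gives, for all $i,j$,
\[
|v_i\otimes v_i-v_i'\otimes v_i'|\le\eta,\qquad
|K_{ij}\,v_i\otimes v_j-K'_{ij}\,v'_i\otimes v'_j|\le\eta .
\]
Choose $s_i=\pm1$ such that $\langle v_i,s_iv_i'\rangle\ge0$. For any two vectors,
$|v\otimes v-v'\otimes v'|^2\ge\frac12|v-v'|^2|v+v'|^2$. The first bound therefore implies
$|v_i-s_iv_i'|\le\sqrt2\,\eta e^{\Delta/2}$. The second then gives
\[
|K_{ij}-s_is_jK'_{ij}|\,|v_i|\,|v_j|
\le\eta+|v_i\otimes v_j-s_is_j\,v_i'\otimes v_j'|\le4\eta e^{\Delta/2}.
\]
Thus $\ell(K,K')\le4N\eta e^{3\Delta/2}$, and we conclude by \eqref{eq:NDelta}.
\end{proof}

For sparse $L$-kernels, the curvature is governed by the ordinary graph diameter. The next
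result extends the tridiagonal example of \cite[Proposition~4]{BMRU17a} to all connected graphs
and adds the reverse inequality.

\begin{proposition}\label{prop:sparse}
Let $\alpha,\beta\in(0,1)$. Suppose that $L$ has eigenvalues in $[\beta,1/\beta]$, that its
nonzero off-diagonal entries have modulus at least $\alpha$, and that its graph is connected,
with diameter $q$. Then, with constants that depend only on $\alpha$ and $\beta$,
\[
c\,e^{-Cq}\le\min_{\|H\|_F=1}-\diff^2\Phi(L)(H,H)\le C\,e^{-cq}.
\]
\end{proposition}

\begin{proof}
Here $K\in\Theta_\zeta$ with $\zeta=\beta/(1+\beta)$, and the degrees in the graph of $L$ are
at most $(\alpha\beta)^{-2}$. Let $\{i,j\}$ be an edge, and let $B$ consist of $i$, $j$ and
their neighbors. By \eqref{eq:pmf} and \eqref{eq:Gbound} applied to $K_B$, the event
$Z\cap B=\{i,j\}$ has probability at least $\zeta^{|B|}\ge c$.

From $K-I_{\bar Z}=((I-I_{\bar Z})L-I_{\bar Z})(I+L)^{-1}$ we see that $G_Z(K)$ restricts to
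$I+L_Z^{-1}$ on $Z\times Z$. On the event above, we thus have
$|G_Z(K)_{ij}|=|L_{ij}|/\det L_{\{i,j\}}\ge\alpha\beta^2$. Hence $\cI_K(E^{ij})\ge c$, and
Theorem~\ref{thm:main}(ii) forces $d(i,j)\le C$. The triangle inequality gives
$\Delta(K)\le Cq$, and the lower bound follows from Theorem~\ref{thm:main}(i).

For the upper bound, take $i,j$ at graph distance $q$. By \cite[Theorem~2]{BMRU17a},
$-\diff^2\Phi(L)(H,H)=\Var[\Tr(L_Z^{-1}H_Z)]$. For $H=E^{ij}$, the trace is $2(L_Z^{-1})_{ij}$
if $i,j\in Z$, and $0$ otherwise. In the series $L_Z^{-1}=\beta\sum_m(I-\beta L_Z)^m$, the
terms with $m<q$ vanish at $(i,j)$. Therefore $|(L_Z^{-1})_{ij}|\le\beta^{-1}(1-\beta^2)^q$.
\end{proof}

\section{Maximum likelihood estimation}\label{sec:stat}

Let $Z_1,\dots,Z_n$ be independent copies of a DPP with correlation kernel $K^*\in\Theta$ and
$L$-kernel $L^*$. Let $\hat p$ be their empirical distribution and
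$\hat\Psi(K)=\sum_J\hat p_J\log p_J(K)$. The MLE $\hat K$ is any maximizer of $\hat\Psi$ over
the closure of $\Theta$. When $\hat K\in\Theta$, the matrix $\hat L=\hat K(I-\hat K)^{-1}$ is
the MLE of \cite{BMRU17a}. We write $\hat K_\zeta$ for a maximizer over $\Theta_\zeta$.

Our lower bounds use Le Cam's two-point method \cite[Chapter~2]{Tsy09}: if
$n\,\KL(K,K')\le1$, then every estimator has expected loss at least $c\,\ell(K,K')$ under $K$
or under $K'$.

\begin{theorem}\label{thm:risk}
Let $K^*\in\Theta_\zeta$ be irreducible, and let $\Delta=\Delta(K^*)$. For all $n\ge1$,
\[
\E\,\ell(\hat K_\zeta,K^*)\le\frac{C\,e^{C\Delta}}{\zeta^2\sqrt n}.
\]
Conversely, there are kernels $K_n\to K^*$ such that every sequence of estimators $\tilde K_n$
satisfies
\[
\liminf_{n\to\infty}\ \sqrt n\max_{K\in\{K^*,K_n\}}\E_K\,\ell(\tilde K_n,K)
\ge c_\zeta\,e^{c_\zeta\Delta}.
\]
\end{theorem}

\begin{proof}
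Let $\Psi=\E\hat\Psi$ and
\[
\nu=\sup_{K\in\Theta_\zeta}\|\nabla(\hat\Psi-\Psi)(K)\|_F
=\sup_{K\in\Theta_\zeta}\Big\|\frac1n\sum_{t=1}^nG_{Z_t}(K)-\E\,G_Z(K)\Big\|_F .
\]
Replace $\hat K_\zeta$ by its conjugate closest to $K^*$. Since $\Theta_\zeta$ is convex and
$\hat\Psi(\hat K_\zeta)\ge\hat\Psi(K^*)$,
\[
\KL(K^*,\hat K_\zeta)\le(\hat\Psi-\Psi)(\hat K_\zeta)-(\hat\Psi-\Psi)(K^*)
\le\nu\,\ell(\hat K_\zeta,K^*).
\]
Theorem~\ref{thm:global} then gives $\ell(\hat K_\zeta,K^*)\le Ce^{C\Delta}\nu$.

By \eqref{eq:Gbound}, each entry of $G_J(K)$ is bounded by $\zeta^{-1}$ and is
$\zeta^{-2}$-Lipschitz in $K$ for the operator norm. In this norm, $\Theta_\zeta$ has an
$\varepsilon$-net of size at most $(3/\varepsilon)^{N^2}$. Dudley's entropy bound, applied to
each of the $N^2$ entries, yields $\E\nu\le C\zeta^{-2}N^3/\sqrt n$. The first claim follows
from \eqref{eq:NDelta}.

For the second, take $i,j$ with $d(i,j)=\Delta$. Let $K_n=K^*+t_nE^{ij}$, where
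$t_n=(n\,\cI_{K^*}(E^{ij}))^{-1/2}$. Then $n\,\KL(K^*,K_n)\to1/2$, and
$\ell(K^*,K_n)=\sqrt2\,t_n$ for large $n$. We conclude by Le Cam's method and
Theorem~\ref{thm:main}(ii).
\end{proof}

The same dependence holds entry by entry. For irreducible $K^*$, the suitably conjugated MLE is
asymptotically normal, with covariance equal to the inverse Fisher information
\cite[Theorem~7]{BMRU17a}. The asymptotic variance of its entry $(i,j)$ is thus
$\sup_{H\neq0}H_{ij}^2/\cI_{K^*}(H)$. For $i\ne j$ and $K^*\in\Theta_\zeta$,
Theorem~\ref{thm:main} places it between $c_\zeta e^{c_\zeta d(i,j)}$ and $Ce^{Cd(i,j)}$.

We now turn to reducible kernels. In the rest of this section $N$ is fixed, and constants may
depend on $N$, on $K^*$, and on the set $\cU$ below.

\begin{lemma}\label{lem:mle}
Let $\cU\subset\Theta$ be compact. There are $C$ and $\zeta$ with the following property. For
every true kernel $K\in\cU$, there is an event $\cA$ on which $\hat K\in\Theta_\zeta$, and
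\[
\PP_K[\cA^c]\le C/n,\qquad \E_K\big[\KL(K,\hat K)\,\mathbf 1_\cA\big]\le C/n .
\]
\end{lemma}

\begin{proof}
Let $p_0>0$ be the minimum of $p_J(K)$ over $J$ and $K\in\cU$. Let
$\varepsilon_n=|\hat p-p(K)|$, so that $\E\varepsilon_n^2\le1/n$. By the definition of $\hat K$,
the divergence from $\hat p$ to $p(\hat K)$ is at most that from $\hat p$ to $p(K)$. The latter
is at most the $\chi^2$-divergence, hence at most $\varepsilon_n^2/p_0$. Pinsker's inequality
gives $|p(\hat K)-p(K)|\le C_1\varepsilon_n$ for a constant $C_1$.

Let $\cA=\{C_1\varepsilon_n\le p_0/2\}$. On $\cA$, every $p_J(\hat K)$ is at least $p_0/2$. In
particular, so are $\det\hat K$ and $\det(I-\hat K)$, and therefore
$\hat K\in\Theta_{p_0/2}$. The $\chi^2$ bound also gives
$\KL(K,\hat K)\le2C_1^2\varepsilon_n^2/p_0$ on $\cA$. Markov's inequality bounds $\PP_K[\cA^c]$.
\end{proof}

The next theorem replaces the rate $n^{-1/6}$ of \cite[Theorem~8]{BMRU17a} by the exact rate,
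and recovers the parametric rate inside the blocks.

\begin{theorem}\label{thm:pointwise}
Let $J$ and $J'$ be distinct blocks of $L^*$. Then $n^{1/4}\|\hat L_{J,J'}\|_F$ is bounded in
probability and does not tend to zero in probability. Moreover,
$\ell(\hat L_J,L^*_J)=O_\PP(n^{-1/2})$. The same statements hold for $\hat K$ and $K^*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mle}, $\KL(K^*,\hat K)=O_\PP(1/n)$. Theorem~\ref{thm:cycle} with $m=2$ shows
that $\hat K_{ij}^2=O_\PP(n^{-1/2})$ whenever $K^*_{ij}=0$. The restriction $Z\cap J$ is a DPP
with kernel $K^*_J$, so $\KL(K^*_J,\hat K_J)\le\KL(K^*,\hat K)$. As $K_J^*$ is irreducible,
Theorem~\ref{thm:global} gives $\ell(\hat K_J,K^*_J)=O_\PP(n^{-1/2})$. (If $|J|=1$, use
Theorem~\ref{thm:cycle} with $m=1$.)

Let $i\in J$ and $j\in J'$, and suppose that $n^{1/4}\hat K_{ij}\to0$ in probability under
$K^*$. Fix $t>0$ and let $K_n=K^*+tn^{-1/4}E^{ij}$. Changing the signs of the rows and columns
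in $J$ shows that $p(K^*+\varepsilon E^{ij})$ is even in $\varepsilon$. Thus
$p(K_n)-p(K^*)=O(n^{-1/2})$, and the likelihood ratio of the two $n$-samples has a bounded
second moment under $K^*$. It follows that $n^{1/4}\hat K_{ij}\to0$ in probability under $K_n$
as well. On the other hand, Lemma~\ref{lem:mle} on a compact neighborhood of $K^*$ and
Theorem~\ref{thm:cycle} give
\[
\limsup_{n\to\infty}\PP_{K_n}\big[\,|\sqrt n\,\hat K_{ij}^2-t^2|>t^2/2\,\big]\le C/t^4,
\]
where $C$ does not depend on $t$. This is a contradiction for large $t$.

It remains to pass from $\hat K$ to $\hat L$. Write $\hat K=K_0+K_1$, where $K_0$ keeps the
entries inside the blocks of $K^*$, so that $K_1=O_\PP(n^{-1/4})$. On $\cA$, the matrix
$B=(I-K_0)^{-1}$ is block diagonal with eigenvalues in $[1,1/\zeta]$. Hence
\[
\hat L=(B-I)+BK_1B+O_\PP(n^{-1/2}).
\]
The term $BK_1B$ vanishes inside the blocks, and its restriction to $J\times J'$ has norm
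comparable to $\|\hat K_{J,J'}\|_F$. Also, $(B-I)_J=\hat K_J(I-\hat K_J)^{-1}$. The claims for
$\hat L$ follow.
\end{proof}

The rate $n^{-1/4}$ is not uniform when there are three or more blocks. In that case the number
of blocks determines the optimal rate.

\begin{theorem}\label{thm:minimax}
Let $K^*$ have $k\ge2$ blocks. For every small enough compact neighborhood $\cU$ of $K^*$ and
all large $n$,
\[
c\,n^{-1/(2k)}\le\inf_{\tilde K}\sup_{K\in\cU}\E_K\,\ell(\tilde K,K)
\le\sup_{K\in\cU}\E_K\,\ell(\hat K,K)\le C\,n^{-1/(2k)},
\]
where the infimum is over all estimators.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Fix a spanning tree in each block of $K^*$. Take $\cU$ so small that
$|K_e|\ge c$ for all $K\in\cU$ and all edges $e$ of these trees. By Lemma~\ref{lem:mle} and
Jensen's inequality, and since $\ell\le2\sqrt N$, it suffices to prove that
\begin{equation}\label{eq:holder}
\ell(K,K')\le C\varepsilon,\qquad\text{where }\varepsilon=\KL(K,K')^{1/(2k)},
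\end{equation}
for $K\in\cU$ and $K'\in\Theta$. We may assume that $0<\varepsilon\le1$.
Theorem~\ref{thm:cycle} with $m=2$ gives
$\big||K_e|-|K'_e|\big|\le C\varepsilon^{k/2}\le C\varepsilon$ for every entry $e$.

Consider the graph formed by the trees and all the pairs $e$ with $|K_e|>\varepsilon$. Extend
the trees to a spanning forest of this graph; this adds at most $k-1$ edges. Conjugate $K'$ so
that $K_eK'_e\ge0$ on the forest. Let $e$ be a pair with $K_eK_e'<0$ and $|K_e|>\varepsilon$.
It closes a cycle $\gamma$ in the forest, of length at most $N$, and
$K[\gamma]K'[\gamma]\le0$. By Theorem~\ref{thm:cycle},
\[
c\,\varepsilon^{k-1}|K_e|\le|K[\gamma]|\le|K[\gamma]-K'[\gamma]|\le C\varepsilon^k .
\]
Thus $|K_e|\le C\varepsilon$ whenever $K_e$ and $K'_e$ have opposite signs. This proves
\eqref{eq:holder}.

\emph{Lower bound.} We adapt the construction of \cite{UBMR17}. Pick one vertex $i_a$ in each
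block, and set $i_{k+1}=i_1$. For $k\ge3$, let $K(t)=K^*+\sum_{a=1}^kt_aE^{i_ai_{a+1}}$.
Changing signs on one block negates two cyclically consecutive coordinates of $t$ and preserves
the polynomials $p_J(K(t))$. So in each of their monomials, all $k$ exponents have the same
parity. The kernels $K^\pm=K(\varepsilon,\dots,\varepsilon,\pm\varepsilon)$ therefore satisfy
$p(K^+)-p(K^-)=O(\varepsilon^k)$. Their products along the cycle $(i_1,\dots,i_k,i_1)$ have
opposite signs, so $\ell(K^+,K^-)\ge\varepsilon$.

For $k=2$, the kernels $K^+=K^*+\varepsilon E^{i_1i_2}$ and $K^-=K^*$ have the same two
properties. In both cases $\KL(K^+,K^-)=O(\varepsilon^{2k})$, and Le Cam's method with
$\varepsilon=c\,n^{-1/(2k)}$ completes the proof.
\end{proof}

With $k=N$ and no trees, the proof of \eqref{eq:holder} applies to every $K\in\Theta$. The
lower bound at $K^*=I/2$ then shows that the minimax rate over $\Theta_\zeta$ is $n^{-1/(2N)}$
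for fixed $N$, and that the MLE attains it.

\begin{thebibliography}{BMRU17b}\small

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BNR20]{BNR20} A.~Bandeira, J.~Niles-Weed and P.~Rigollet.
Optimal rates of estimation for multi-reference alignment.
\emph{Math. Stat. Learn.} 2, 2020.

\bibitem[Bar26]{Bar26} Y.~Baraud.
Robust Bayes-like estimation of the distribution of a determinantal process.
arXiv:2611.09426, 2026.

\bibitem[BMRU17a]{BMRU17a} V.-E.~Brunel, A.~Moitra, P.~Rigollet and J.~Urschel.
Rates of estimation for determinantal point processes. \emph{COLT}, 2017. arXiv:1706.00961.

\bibitem[BMRU17b]{BMRU17b} V.-E.~Brunel, A.~Moitra, P.~Rigollet and J.~Urschel.
Maximum likelihood estimation of determinantal point processes. arXiv:1701.06501, 2017.

\bibitem[EM21]{ElAMon21} A.~El Alaoui and A.~Montanari.
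An information-theoretic view of stochastic localization. arXiv:2109.00709, 2021.

\bibitem[Eld13]{Eld13} R.~Eldan.
Thin shell implies spectral gap up to polylog via a stochastic localization scheme.
\emph{Geom. Funct. Anal.} 23, 2013.

\bibitem[ES80]{EngSch80} G.~M.~Engel and H.~Schneider.
Matrices diagonally similar to a symmetric matrix. \emph{Linear Algebra Appl.} 29, 1980.

\bibitem[FSZ24]{FSZ24} H.~Friedman, B.~Sturmfels and M.~Zubkov.
Likelihood geometry of determinantal point processes. \emph{Algebr. Stat.} 15, 2024.

\bibitem[GL25]{GouLu25} C.~Gouri\'eroux and Y.~Lu.
A simple estimator of the correlation kernel matrix of a determinantal point process.
arXiv:2505.14529, 2025.

\bibitem[GJWX22]{GJWX22} E.~Grigorescu, B.~Juba, K.~Wimmer and N.~Xie.
Hardness of maximum likelihood learning of DPPs. \emph{COLT}, 2022.

\bibitem[HK18]{HeiKah18} P.~Heinrich and J.~Kahn.
Strong identifiability and optimal minimax rates for finite mixture estimation.
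\emph{Ann. Statist.} 46, 2018.

\bibitem[HS23]{HuShi23} Y.~Hu and H.~Shi.
Asymptotic properties of maximum likelihood estimators for determinantal point processes.
arXiv:2307.00733, 2023.

\bibitem[KT12]{KulTas12} A.~Kulesza and B.~Taskar.
Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.} 5, 2012.

\bibitem[Mac75]{Mac75} O.~Macchi.
The coincidence approach to stochastic point processes. \emph{Adv. Appl. Probab.} 7, 1975.

\bibitem[RKT15]{RKT15} J.~Rising, A.~Kulesza and B.~Taskar.
An efficient algorithm for the symmetric principal minor assignment problem.
\emph{Linear Algebra Appl.} 473, 2015.

\bibitem[RCBR00]{RCBR00} A.~Rotnitzky, D.~R.~Cox, M.~Bottai and J.~Robins.
Likelihood-based inference with singular information matrix. \emph{Bernoulli} 6, 2000.

\bibitem[Tsy09]{Tsy09} A.~B.~Tsybakov.
\emph{Introduction to Nonparametric Estimation}. Springer, 2009.

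\bibitem[UBMR17]{UBMR17} J.~Urschel, V.-E.~Brunel, A.~Moitra and P.~Rigollet.
Learning determinantal point processes with moments and cycles.
\emph{ICML}, 2017. arXiv:1703.00539.

\end{thebibliography}

\appendix

\section{Cycles of length at most three}\label{app:short}

\begin{lemma}\label{lem:short}
For all $K,K'\in\Theta$ and $m\in\{1,2,3\}$, we have $\Gamma_m(K,K')\le C\,\KL(K,K')$.
\end{lemma}

\begin{proof}
Let $\Lambda(h)=\log\E_Ke^{\langle h,X\rangle}$ for $h\in\R^N$. Define $\Lambda'$ from $K'$ in
the same way, and let $U=\Lambda-\Lambda'$. Subscripts on these functions denote partial
derivatives.

\emph{Step 1: cumulants.} The law tilted by $e^{\langle h,X\rangle}$ is a DPP with $L$-kernel
$e^{\Diag(h)/2}Le^{\Diag(h)/2}$. Let $P=P(h)\in\Theta$ be its correlation kernel. Its
derivative in a direction $v$ is
\[
\dot P=\tfrac12\big((I-P)\Diag(v)P+P\Diag(v)(I-P)\big),\qquad\text{so }\|\dot P\|_F\le|v| .
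\]
Starting from $\Lambda_a=P_{aa}$ and using Kronecker symbols, we find
\begin{align*}
\Lambda_{ab}&=\delta_{ab}P_{aa}-P_{ab}^2,\\
\Lambda_{abc}&=\delta_{ab}\delta_{ac}P_{aa}-\delta_{ab}P_{ac}^2
-(\delta_{ac}+\delta_{bc})P_{ab}^2+2P_{ab}P_{bc}P_{ca}.
\end{align*}
At $h=0$, these formulas show that $\Gamma_m(K,K')\le C\sum_{s=1}^3|\nabla^sU(0)|^2$ for
$m\le3$.

The derivatives in the direction $v$ of the arrays $(P_{aa})$, $(P_{ab}^2)$ and
$(P_{ab}P_{bc}P_{ca})$ have norm at most $3|v|$. For the last one, this is because
$\sum_{a,b,c}\dot P_{ab}^2P_{bc}^2P_{ca}^2\le\|\dot P\|_F^2$. Hence, for all $h$ and $v$,
\begin{equation}\label{eq:contract}
\Big|\sum_kv_k\,\partial_k\nabla^s\Lambda(h)\Big|\le C|v|,\qquad s=1,2,3,
\end{equation}
and the same holds for $\Lambda'$.

\emph{Step 2: the Gaussian channel.} Let $h_t=t(X-\frac12\mathbf 1)+B_t$, where $B$ is an
independent standard Brownian motion. The ratio of the densities of $h_t$ under $K$ and $K'$ is
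$e^{U}$. By data processing, $\E\,U(h_1)\le\KL(K,K')$, where expectations are under $K$. Since
$\E[X\mid h_t]=\nabla\Lambda(h_t)$, It\^o's formula gives
\[
\frac{\diff}{\diff t}\E\,F(h_t)=\E\,\cL F(h_t),\qquad
\cL=\sum_k\Big(\tfrac12\partial_k^2+(\Lambda_k-\tfrac12)\partial_k\Big),
\]
for smooth $F$ with bounded first and second derivatives.

As $X_k^2=X_k$, we have $\Lambda_{kk}=\Lambda_k-\Lambda_k^2$, and likewise for $\Lambda'$. It
follows that $\cL U=\frac12|\nabla U|^2$. Put $e_m(t)=\E|\nabla^mU(h_t)|^2$. Since $U(0)=0$,
\begin{equation}\label{eq:e1}
\int_0^1e_1(t)\,\diff t\le2\,\KL(K,K').
\end{equation}

\emph{Step 3: differential inequalities.} The rule
$\cL\partial_aF=\partial_a\cL F-\sum_k\Lambda_{ak}\partial_kF$ gives successively
\begin{align*}
\cL U_a&=-\sum_k\Lambda'_{ak}U_k,\\
\cL U_{ab}&=-\sum_k\big(\Lambda'_{abk}U_k+\Lambda'_{ak}U_{bk}+\Lambda_{bk}U_{ak}\big),\\
\cL U_{abc}&=-\sum_k\big(\Lambda'_{abck}U_k+\Lambda'_{abk}U_{ck}+\Lambda'_{ack}U_{bk}
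+\Lambda_{bck}U_{ak}\\
&\hspace{22mm}+\Lambda'_{ak}U_{bck}+\Lambda_{bk}U_{ack}+\Lambda_{ck}U_{abk}\big).
\end{align*}
By \eqref{eq:contract}, $|\cL\nabla^mU|\le C\sum_{s=1}^m|\nabla^sU|$ for $m\le3$. Since
$\cL(F^2)=|\nabla F|^2+2F\cL F$, we obtain
\begin{equation}\label{eq:ode}
\frac{\diff e_m}{\diff t}\ge e_{m+1}-C(e_1+\dots+e_m),\qquad m=1,2,3 .
\end{equation}
Let $\omega(t)=t(1-t)$. For $m=1,2$, multiply \eqref{eq:ode} by $\omega^m$ and integrate by
parts on $[0,1]$. This gives
\[
\int_0^1\omega\,e_2\le C\int_0^1e_1,\qquad \int_0^1\omega^2e_3\le C\int_0^1\omega\,(e_1+e_2).
\]
By \eqref{eq:e1}, the sum $S=e_1+e_2+e_3$ satisfies $\int_0^1\omega^2S\le C\,\KL(K,K')$.
Finally, \eqref{eq:ode} implies $\diff S/\diff t\ge-CS$, so $S(t)\ge e^{-C}S(0)$ on $[0,1]$.
Thus $S(0)\le C\,\KL(K,K')$, and Step 1 completes the proof.
\end{proof}

\section{Two algebraic identities and their consequences}\label{app:cross}

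\begin{lemma}\label{lem:cross}
With the notation of the proof of Theorem~\ref{thm:cycle}, and summing over the walks $\pi$ of
length $m\ge0$,
\[
\sum_\pi\sum_{k\ne l}\E\,|\partial_l\psi_k\,\partial_k\psi_l|
\le C\big(F_{m+1}+\kappa+\sqrt{\kappa F_2}\big).
\]
\end{lemma}

\begin{proof}
Fix $y$, a walk $\pi$ from $i$ to $j$, and $k\ne l$. Write
\[
p=K[\pi],\quad a=K_{jk},\quad b=K_{jl},\quad x=g_{ki},\quad z=g_{li},\quad w=g_{kl},
\]
and use primes for the same quantities built from $K'$ and $g'$. Then
\[
\psi_k=pax-p'a'x',\qquad\psi_l=pbz-p'b'z',
\]
and, by \eqref{eq:g},
\[
\Pi:=\partial_l\psi_k\,\partial_k\psi_l=(pawz-p'a'w'z')(pbwx-p'b'w'x').
\]
Changing the signs of $a'$, $x'$ and $w'$ simultaneously leaves $\psi_k$, $\psi_l$ and $\Pi$
unchanged. It also preserves $a'b'w'$, $x'z'w'$ and all squares. For each pair $(k,l)$ we may
thus assume that $ww'\ge0$, and then $|w(w-w')|\le|w^2-w'^2|$.

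The first identity, which is checked by expanding both sides, is
\[
\Pi=(wpax-w'p'a'x')(wpbz-w'p'b'z')+pp'ww'(ab'-a'b)(xz'-x'z).
\]
The two factors of the first product equal $w\psi_k+(w-w')p'a'x'$ and $w\psi_l+(w-w')p'b'z'$.
Define
\[
Q(a,b)=(w-w')^2a'^2b'^2+ww'(ab'-a'b)^2\ge0,
\]
and define $Q(x,z)$ in the same way. Then
\begin{equation}\label{eq:Pi}
\begin{split}
|\Pi|\le{}& w^2|\psi_k\psi_l|+|w^2-w'^2|\big(|\psi_k\,p'b'z'|+|\psi_l\,p'a'x'|\big)\\
&+(p'^2+|pp'|)\sqrt{Q(a,b)\,Q(x,z)} .
\end{split}
\end{equation}
We sum each term over $\pi,k,l$. Recall that the squared entries in any row of $K$, $K'$, $g$
or $g'$ add up to at most $4$.

The first term of \eqref{eq:Pi} is at most $w^2(\psi_k^2+\psi_l^2)/2$. Its total expectation is
therefore at most $4F_{m+1}$.

For the second term, use
\[
|w^2-w'^2|\,|\psi_k\,p'b'z'|\le\psi_k^2z'^2+(w^2-w'^2)^2p'^2b'^2 .
\]
We have $\sum_lz'^2\le4$ and $\sum_\pi p'^2b'^2=\sum_i((K'\circ K')^{m+1})_{il}\le1$. The part
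with $\psi_l$ is symmetric. By \eqref{eq:post}, the total expectation is at most
$C(F_{m+1}+\kappa)$.

For the third term we use a second identity, also checked by expansion:
\[
Q(a,b)=(abw-a'b'w')^2-w(w-w')(a^2b^2-a'^2b'^2)-ww'(a^2-a'^2)(b^2-b'^2).
\]
Let $\epsilon_a=(a^2-a'^2)^2$, and define $\epsilon_b$ and $\epsilon_w$ likewise. Since
$a^2b^2-a'^2b'^2=(a^2-a'^2)b^2+a'^2(b^2-b'^2)$,
\[
Q(a,b)\le(abw-a'b'w')^2+(\epsilon_w+\epsilon_a)b^2+(\epsilon_w+\epsilon_b)a'^2
+(\epsilon_a+\epsilon_b)|ww'| .
\]
Each $\epsilon$ depends on only two of the indices $j,k,l$, and the sum of its coefficient over
the third index is at most $4$. Hence, by Lemma~\ref{lem:short} and \eqref{eq:post},
\[
\E\sum_{j,k,l}Q(a,b)\le F_2+C\big(\Gamma_2(K,K')+\E\,\Gamma_2(g,g')\big)\le F_2+C\kappa .
\]
In the same way,
\[
\E\sum_{i,k,l}Q(x,z)\le\E\,\Gamma_3(g,g')+C\,\E\,\Gamma_2(g,g')\le C\kappa .
\]
Let $M_{ij}$ be the sum of $p'^2+|pp'|$ over the walks of length $m$ from $i$ to $j$. The
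matrix $M$ is symmetric, with nonnegative entries and row sums at most $2$, so $\|M\|\le2$. For
fixed $(k,l)$, the quantity $Q(a,b)$ depends on $\pi$ only through $j$, and $Q(x,z)$ only
through $i$. By the Cauchy--Schwarz inequality, the total expectation of the third term is at
most $2\sqrt{(F_2+C\kappa)\,C\kappa}$. Adding the three bounds proves the lemma.
\end{proof}

\section{An upper bound on the Fisher information}\label{app:upper}

We prove Theorem~\ref{thm:main}(ii). Fix $K\in\Theta_\zeta$ and $i\ne j$. Let $A=2K-I$, so that
$\|A\|\le1-2\zeta$. By \eqref{eq:pmf}, the sign vector $s=2X-\mathbf 1$ has probability mass
function $2^{-N}\det(I+\Diag(s)A)$.

\emph{Step 1: a more informative experiment.} Under a reference law with expectation $\E_0$,
let $y(t)$ have independent coordinates, each a standard Brownian motion stopped at
$\pm(1+\zeta)$. As $t$ grows, $\E_0|y_1(t)|$ increases continuously from $0$ to $1+\zeta$.
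Choose $T=T(\zeta)$ such that $\E_0|y_1(T)|=1$. With $Y=\Diag(y)$, define in this appendix
\[
f(y)=\det(I+YA),\qquad g(y)=A(I+YA)^{-1}.
\]
Since $\|YA\|\le1-\zeta$, we have $f>0$ and $\|g\|\le1/\zeta$. The matrix $g$ is symmetric,
and $\partial_kg_{ab}=-g_{ak}g_{kb}$ and $\partial_kf=g_{kk}f$.

The function $f$ is affine in each coordinate. Hence $\E_0f(y(t))=1$, and
$\E_0[f(y(T))\mid\operatorname{sign}y(T)=s]=f(s)$. So if $y(T)$ is given the density $f$ with
respect to the reference law, its sign vector has the law of $2X-\mathbf 1$. This remains true
for all kernels close to $K$. Since $(I+YA)^{-1}Y=Y-YgY$, the score of $y(T)$ in the direction
$E^{ij}$ is $-4y_iy_jg_{ij}$. Passing to the signs cannot increase the Fisher information, so
\begin{equation}\label{eq:score}
\cI_K(E^{ij})\le C\,\E_0\big[(fg_{ij}^2)(y(T))\big].
\end{equation}

\emph{Step 2: a differential inequality.} Let $V=g\circ g$ and $\mu=\zeta^2/2$. For
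$0\le\theta\le\mu$, the matrix
\[
R=R_\theta=(I-\theta V)^{-1}=\sum_{m\ge0}\theta^mV^m
\]
is symmetric, with nonnegative entries and row sums at most $2$. Let
$\cL_k=\frac12\partial_k^2+g_{kk}\partial_k$. Then $\cL_kg=0$, so
$(\cL_kV)_{ab}=g_{ak}^2g_{kb}^2$. Also $(\partial_kV)_{ab}=-2g_{ab}g_{ak}g_{kb}$, and
\[
\cL_kR=\theta R(\cL_kV)R+\theta^2R(\partial_kV)R(\partial_kV)R .
\]
Summed over $k$, the first term gives $\theta RV^2R$. The $(i,j)$ entry of the second term is,
in absolute value, at most
\[
2\theta^2\sum_{a,b,c,e}R_{ia}R_{bc}R_{ej}
\big(g_{ab}^2g_{bk}^2g_{ke}^2+g_{ak}^2g_{kc}^2g_{ce}^2\big).
\]
Sum $R_{bc}$ over $c$ in the first product and over $b$ in the second, and then sum over $k$.
The result is at most $8\theta^2(RV^3R)_{ij}$. Since $\theta^mV^mR\le R$ entrywise,
\[
\sum_k|\cL_kR_{ij}|\le9\,(RVR)_{ij}=9\,\partial_\theta R_{ij}.
\]
Let $\varphi(t,\theta)=\E_0[f(y(t))R_\theta(y(t))_{ij}]$. Because $\partial_k^2f=0$, we have
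$\frac12\partial_k^2(fR_{ij})=f\cL_kR_{ij}$. By It\^o's formula,
$\partial_t\varphi\le9\,\partial_\theta\varphi$. Therefore
\begin{equation}\label{eq:transport}
\varphi(t+t_1,\theta-9t_1)\le\varphi(t,\theta)\qquad\text{for }0\le9t_1\le\theta\le\mu .
\end{equation}

\emph{Step 3: iteration.} As a function of $\theta$, $\varphi$ is a power series with
nonnegative coefficients, and $\varphi(t,\mu)\le2$. For $t_1\le\mu/36$, inequality
\eqref{eq:transport} and the Cauchy--Schwarz inequality give
\[
\varphi(t+t_1,\mu/4)\le\varphi(t,\mu/2)\le\sqrt{\varphi(t,\mu/4)\,\varphi(t,\mu)}
\le\sqrt{2\,\varphi(t,\mu/4)} .
\]
After $q=\lceil36T/\mu\rceil$ steps of length $T/q$, we get
\[
\tfrac12\varphi(T,\mu/4)\le\big(\tfrac12\varphi(0,\mu/4)\big)^{2^{-q}} .
\]
At time $0$ we have $g=A$, and $A\circ A\le I+4W$ entrywise. Moreover, $\mu/4\le1/32$ and
$(W^m)_{ij}\le e^{m-d(i,j)}$. Hence
\[
\varphi(0,\mu/4)\le\frac{32}{31}\sum_{m\ge0}\Big(\frac4{31}\Big)^m(W^m)_{ij}\le2e^{-d(i,j)} .
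\]
Finally, $(\mu/4)g_{ij}^2\le(R_{\mu/4})_{ij}$. By \eqref{eq:score},
\[
\cI_K(E^{ij})\le C\zeta^{-2}\exp\big(-2^{-q}d(i,j)\big),
\]
and $q$ depends only on $\zeta$. \qed

\section{Auxiliary lemma}

The following form of Bochner's identity is standard. We include the proof because of the
boundary terms.

\begin{lemma}\label{lem:bochner}
Let $y$ have a smooth positive density proportional to $f$ on $[-\lambda,\lambda]^N$. Let $\xi$
be a smooth vector field such that $\xi_k=0$ whenever $|y_k|=\lambda$, and let
$\delta\xi=-f^{-1}\sum_k\partial_k(f\xi_k)$. Then $\E\,\delta\xi=0$ and
\[
\E(\delta\xi)^2=\sum_{k,l}\E\big[\partial_l\xi_k\,\partial_k\xi_l
-\xi_k\xi_l\,\partial_k\partial_l\log f\big].
\]
\end{lemma}

\begin{proof}
By the divergence theorem, $\E\,\delta\eta=0$ for every smooth field $\eta$ that satisfies the
boundary condition. Moreover, for every smooth function $\phi$ and every smooth field $\eta$,
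\[
\delta(\phi\eta)=\phi\,\delta\eta-\langle\nabla\phi,\eta\rangle .
\]
Taking $\phi=\delta\xi$ and $\eta=\xi$ gives
$\E(\delta\xi)^2=\sum_k\E[\xi_k\,\partial_k\delta\xi]$. Next,
\[
\partial_k\delta\xi=\delta(\partial_k\xi)-\sum_l\xi_l\,\partial_k\partial_l\log f .
\]
The field $\xi_k\,\partial_k\xi$ satisfies the boundary condition: on the faces
$|y_l|=\lambda$, we have $\partial_k\xi_l=0$ if $l\ne k$, and $\xi_k=0$ if $l=k$. Hence
$\E[\xi_k\,\delta(\partial_k\xi)]=\sum_l\E[\partial_l\xi_k\,\partial_k\xi_l]$, and the identity
follows.
\end{proof}

\end{document}
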